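# Minimal Newton strata from a convex cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viehmann proved that every Iwahori double coset has a unique minimal Newton stratum, identified it, and computed its dimension for regular shrunken elements. We give a short proof, based on a convex cone that is preserved along one branch of the Deligne–Lusztig reduction. It uses neither the Hodge–Newton decomposition nor the known nonemptiness criterion and dimension formula for basic classes. It also removes the regularity hypothesis.

## 1. The theorem

Let $F$ be a non-archimedean local field with uniformizer $t$. Let $L$ be the completion of its maximal unramified extension, with Frobenius $\sigma$. In mixed characteristic, varieties are understood as perfect schemes. Let $G$ be an unramified reductive group over $F$, with a maximal torus and Borel subgroup $T\subset B$ defined over $\mathcal O_F$.

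Write $\Phi\supset\Phi^+\supset S$ for the roots, positive roots and simple roots. We identify $S$ with the set of simple reflections of the Weyl group $W$. The group $\widetilde W=X_*(T)\rtimes W$ contains the affine Weyl group $W_a$. It acts on $V=X_*(T)\otimes\mathbb R$, with $t^\lambda$ translating by $\lambda$. Let $\delta$ be the action of $\sigma$ on these objects, and fix an inner product on $V$ invariant under $W$ and $\delta$.

A *hyperplane* always means a set $\{\alpha=k\}$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. For an open alcove $A$, put $k_\alpha(A)=\lceil\alpha(e)\rceil$ for any $e\in A$. Let $\mathfrak a$ be the dominant alcove with $0$ in its closure $\bar{\mathfrak a}$. Its Iwahori subgroup $I$ satisfies
$$U_\alpha\cap \dot xI\dot x^{-1}=U_\alpha(t^{k_\alpha(x\mathfrak a)}\mathcal O_L),$$
where $\dot x$ lifts $x\in\widetilde W$. These are the conventions of [V].

A $\sigma$-conjugacy class $[b]$ has a Kottwitz point $\kappa(b)$ and a dominant Newton point $\nu(b)$. We have $[b]\preceq[b']$ if and only if $\kappa(b)=\kappa(b')$ and $\nu(b)$ lies in the convex hull of $W\nu(b')$. Put
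$$X_x(b)=\{gI: g^{-1}b\sigma(g)\in I\dot xI\},\qquad B(G)_x=\{[b]:X_x(b)\ne\emptyset\}.$$

Let $J\subset S$ be $\delta$-stable, with Levi subgroup $M_J$, and let $w\in W$. Then $x\mathfrak a$ is a *$(J,w,\delta)$-alcove* if
$$w^{-1}x\delta(w)\in X_*(T)\rtimes W_J\quad\text{and}\quad k_\alpha(x\mathfrak a)\ge k_\alpha(\mathfrak a)\ \text{ for all }\alpha\in w(\Phi^+\setminus\Phi_J).$$
The element $x$ is *shrunken* if $k_\alpha(x\mathfrak a)\ne k_\alpha(\mathfrak a)$ for all $\alpha$. Write $x=wt^\mu w'$ with $w,w'\in W$ and $t^\mu w'\mathfrak a$ dominant, and put $\eta(x)=\delta^{-1}(w')w$. The *virtual dimension* is
$$d_x(b)=\tfrac12\bigl(\ell(x)+\ell(\eta(x))-\operatorname{def}(b)\bigr)-\langle\rho,\nu(b)\rangle .$$
Here $\operatorname{def}(b)=\operatorname{rk}_FG-\operatorname{rk}_FJ_b$, and $J_b$ is the $\sigma$-centralizer of $b$.

**Theorem.** *Let $x\in\widetilde W$. Let $J$ be minimal such that $x\mathfrak a$ is a $(J,w,\delta)$-alcove for some $w$. Let $b_0\in M_J(L)$ be basic in $M_J$, with $\kappa_{M_J}(b_0)=\kappa_{M_J}(w^{-1}x\delta(w))$.*

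1. *The class $[b_0]$ is the unique minimal element of $B(G)_x$.*
2. *If $x$ is shrunken, then $\dim X_x(b_0)=d_x(b_0)$.*

### Previous work

This is Viehmann's theorem [V, Theorem 1.1], where part (2) also assumes that $\mu$ is regular. Her proof compares alcove conditions, partial orders, lengths and $\eta$ for $G$ and $M_J$. It then applies three substantial theorems:

- the Görtz–He–Nie nonemptiness criterion for basic classes [GHN, Theorem A], which rests on the He–Nie theory of minimal length elements [HN];
- the Hodge–Newton decomposition of double cosets and of the varieties $X_x(b)$ [GHKR], [GHN, Theorem 3.3.1];
- He's dimension formula for basic classes [H1, Corollary 12.2].

Schremmer [S2] later sharpened the comparison with $M_J$ to a bijection of Newton strata, again using minimal length elements.

### What is new

We use none of these results. The alcove conditions satisfied by $x$ are encoded in one convex cone. The main observation, Lemma 1, is that every reduction step has a branch preserving this cone. With two more short lemmas, this proves (1). It also gives a closed formula: up to $W$, the minimal Newton point is the point of the cone nearest to $x(0)$.

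For (2) we quote the general inequality $\dim X_x(b)\le d_x(b)$, which is also background in [V]. We prove directly that it is attained at $b_0$, whether or not $b_0$ is basic or $\mu$ is regular.

Several ideas come from earlier work. Following alcove conditions through the reduction is the strategy of [GHN]. The chambers in the cone $D$ below correspond to Schremmer's length positive elements [S1]. Lemma 2 adapts Marquis's midpoint argument [M, Proposition 3.4], and Lemma 3 uses positive elements as in [BK, §6]. The two steps in §4.2 adapt the passage to Coxeter elements in [GH] and [H1, §11]. A count of fixed spaces like that in (E3) appears in [HNY].

## 2. Notation and quoted facts

We work with the affine isometry $f=x\delta$ in place of $x$, so that twisted conjugation becomes conjugation. Write $\bar f$ for its linear part and $V^{\bar f}$ for the fixed space of $\bar f$. Put
$$\dot f=\dot x\sigma\in G(L)\rtimes\langle\sigma\rangle,\qquad [f]=[\dot x],\qquad X_f(b)=X_x(b),\qquad B_f=B(G)_x.$$
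The vector $\nu_f=\lim f^n(0)/n$ is the average of $f(0)$ under the powers of $\bar f$.

The length $\ell(f)$ counts the hyperplanes separating $\mathfrak a$ from $f\mathfrak a$. A *wall reflection* $s$ is the reflection in a wall of $\mathfrak a$. We write $sf<f$ if $\ell(sf)<\ell(f)$, that is, if this wall separates $\mathfrak a$ from $f\mathfrak a$. The notation $fs<f$ means $\ell(fs)<\ell(f)$. We set $\dim\emptyset=-\infty$.

Besides basic Bruhat–Tits theory and the dimension of classical Deligne–Lusztig varieties, we use four facts. Part (1) needs only the first two.

**(A) Kottwitz's classification** [K1]. A class is determined by $\kappa$ and $\nu$. The map $\kappa$ is constant on $IW_a\dot xI$, and $\nu([f])$ is the dominant element of $W\nu_f$. The same holds for $M_J$.

For each $b$ there is $h\in G(L)$ with $(b\sigma)^n=h\,t^{n\nu(b)}\sigma^nh^{-1}$ for all sufficiently divisible $n$. The elements $\sigma^n(h)$ form a bounded set. Hence, if $(b\sigma)^n\in I\dot x_nI\sigma^n$ for these $n$, then $x_n(0)$ stays within bounded distance of $W\cdot n\nu(b)$.

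**(B) Deligne–Lusztig reduction** [GH, Corollary 2.5.3], [H1, Proposition 4.2]. Let $s$ be a wall reflection. If $\ell(sfs)=\ell(f)$, then $\dim X_f(b)=\dim X_{sfs}(b)$. If $\ell(sfs)=\ell(f)-2$, then
$$\dim X_f(b)=1+\max\{\dim X_{sfs}(b),\ \dim X_{sf}(b)\}.$$
In particular, $B_f=B_{sfs}$ in the first case and $B_f=B_{sfs}\cup B_{sf}$ in the second.

**(C) The defect** [K2, §1.9]. Suppose that no hyperplane $\{\alpha=k\}$ with $\alpha(\nu_f)=0$ separates $\mathfrak a$ from $f\mathfrak a$. Then
$$\operatorname{def}([f])=\dim V^\delta-\dim V^{\bar f}.$$
Indeed, $J_{\dot x}$ is the centralizer of $\nu_f$ with Frobenius $\dot f$. This Frobenius stabilizes $T$ and an alcove of that centralizer in the apartment of $T$. So $T$ contains a maximal split torus of $J_{\dot x}$.

**(D) The general upper bound** [H2, Theorem 2.30]. For all $x$ and $b$, we have $\dim X_x(b)\le d_x(b)$.

## 3. The minimal class

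### 3.1. The cone

For alcoves $A,A'$ and $f\in\widetilde W\delta$, define the convex cones
$$D(A,A')=\{v\in V:\alpha(v)\ge0\text{ whenever }k_\alpha(A')>k_\alpha(A)\},$$
$$C(f)=D(\mathfrak a,f\mathfrak a)\cap V^{\bar f}.$$
Each hyperplane separating $A$ from $A'$ contributes one inequality. Hence $D(A,A')=D(A,A'')\cap D(A'',A')$ whenever $A''$ lies on a minimal gallery from $A$ to $A'$. For the same reason,
$$f(e)-e\in D(\mathfrak a,f\mathfrak a)\qquad\text{for all }e\in\bar{\mathfrak a}.\tag{3.1}$$

Write $v=wv^+$ with $v^+$ dominant, and call $J=\{\alpha\in S:\alpha(v^+)=0\}$ the *type* of $v$. Let $f=x\delta$. Since $\delta v^+$ is dominant, $\bar fv=v$ holds exactly when $\delta v^+=v^+$ and $w^{-1}\bar x\delta(w)\in W_J$. Also, $v\in D(\mathfrak a,f\mathfrak a)$ says that $k_\alpha(x\mathfrak a)\ge k_\alpha(\mathfrak a)$ whenever $\alpha(v)>0$. Thus
$$v\in C(x\delta)\iff \delta v^+=v^+\text{ and }x\mathfrak a\text{ is a }(J,w,\delta)\text{-alcove}.\tag{3.2}$$

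Let $W_v$ be the stabilizer of $v$ in $W$, and let $\pi_v:V\to V$ be averaging over $W_v$. Let $W_{a,v}$ be generated by the reflections in the hyperplanes $\{\alpha=k\}$ with $\alpha(v)=0$. Then $\pi_v\circ u=\pi_v$ for $u\in W_{a,v}$. If $\bar fv=v$, then $f$ normalizes $W_{a,v}$, so
$$\pi_v(\nu_g)=\pi_v(\nu_f)\qquad\text{for all }g\in W_{a,v}f.\tag{3.3}$$

### 3.2. Three lemmas

**Lemma 1.** *Let $s$ be a wall reflection with root $\alpha$, and suppose $sf<f$. Then at least one of the following holds:*

- *(a) $C(sfs)=\bar sC(f)$;*
- *(b) $C(sf)=\bar sC(f)$, the root $\alpha$ vanishes on $C(f)$, and $\ell(sfs)=\ell(f)-2$.*

*Proof.* Put $p=\bar f$ and choose the sign of $\alpha$ so that $D(\mathfrak a,s\mathfrak a)=\{\alpha\ge0\}$. Then $D(f\mathfrak a,fs\mathfrak a)=\{p\alpha\ge0\}$, and $p\alpha=\alpha$ on $V^p$. With $E=D(s\mathfrak a,f\mathfrak a)\cap V^p$, we have $C(f)=E\cap\{\alpha\ge0\}$. By definition,
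$$\bar sC(sfs)=D(s\mathfrak a,fs\mathfrak a)\cap V^p,\qquad \bar sC(sf)=D(s\mathfrak a,f\mathfrak a)\cap V^{p\bar s}.$$

If $\ell(sfs)=\ell(f)$, then $f\mathfrak a$ lies on a minimal gallery from $s\mathfrak a$ to $fs\mathfrak a$. So $\bar sC(sfs)=E\cap\{\alpha\ge0\}$, which is (a).

Otherwise $\ell(sfs)=\ell(f)-2$, and $fs\mathfrak a$ lies on a minimal gallery from $s\mathfrak a$ to $f\mathfrak a$. So $E=\bar sC(sfs)\cap\{\alpha\le0\}$, and
$$C(f)=E\cap\ker\alpha=\bar sC(sfs)\cap\ker\alpha.$$
If $\alpha$ vanishes on $V^p$, we get (a). If not, choose $u\in V^p$ with $\alpha(u)\ne0$. Every $v\in V^{p\bar s}$ satisfies
$$(v,u)=(p\bar sv,pu)=(\bar sv,u)=(v,u)-\alpha(v)(\alpha^\vee,u),$$
so $\alpha(v)=0$. Hence $V^{p\bar s}=V^p\cap\ker\alpha$. Therefore $\bar sC(sf)=E\cap\ker\alpha=C(f)$, and (b) holds. ∎

**Lemma 2.** *Let $\mathcal F\subset\widetilde W\delta$ be finite and nonempty. Suppose that whenever $f\in\mathcal F$ and $sf<f$ for a wall reflection $s$, one of $sfs$ and $sf$ lies in $\mathcal F$. Then there are $f\in\mathcal F$ and $e\in\bar{\mathfrak a}$ such that $f(e)=e+\nu_f$ and every hyperplane through $e$ contains $e+\mathbb R\nu_f$. In particular, $\nu_f\in C(f)$.*

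*Proof.* Choose $(f,e)\in\mathcal F\times\bar{\mathfrak a}$ so that the displacement $u=f(e)-e$ is as short as possible. The minimum exists because each $(f-1)\bar{\mathfrak a}$ is a closed polyhedron. Among these pairs, minimize the number of hyperplanes through $e$ that strictly separate $\mathfrak a$ from $f(e)$.

Suppose one of these hyperplanes is a wall of $\mathfrak a$, with reflection $s$. Then $sf<f$, and both $sfs$ and $sf$ send $e$ to $sf(e)$. Replacing $f$ by either one preserves $|u|$. It also lowers our count by one, since the new count is the number of hyperplanes through $e$ strictly separating $s\mathfrak a$ from $f(e)$. This is a contradiction.

Hence $e+\theta u\in\bar{\mathfrak a}$ for small $\theta>0$. The displacement at this point is $(1-\theta)u+\theta\bar fu$, which is shorter than $u$ unless $\bar fu=u$. So $\bar fu=u$, and $u=\nu_f$. Now replace $e$ by $e+\theta u$ for a generic small $\theta>0$. The last assertion follows from (3.1). ∎

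**Lemma 3.** *If $v\in C(f)$ and $[b]\in B_f$, then $\pi_v(\nu_f)$ lies in the convex hull of $W\nu(b)$.*

*Proof.* Write $I=I_+I_0I_-$ according to the sign of the roots on $v$. Here $I_0$ is an Iwahori subgroup of the Levi subgroup $M$ centralizing $v$. Since $v\in C(f)$, the element $\dot f$ normalizes $M(L)$, and
$$\dot fI_+\dot f^{-1}\subset I_+,\qquad \dot f^{-1}I_-\dot f\subset I_-.$$
So every $m\in(I_0\dot f)^n$ conjugates $I_+$ into itself, and
$$mI\dot f=mI_+I_0I_-\dot f\subset I\,mI_0\dot f\,I.$$
Induction on $n$ and the Bruhat decomposition of $M(L)$ now give
$$(I\dot fI)^n\subset I(I_0\dot f)^nI\subset I\,W_{a,v}\dot f^{\,n}\,I.$$

We may assume $b\sigma\in I\dot fI$. The elements $x_n$ of (A) then satisfy $\pi_v(x_n(0))=\pi_v(f^n(0))$. Dividing by $n$ and passing to the limit gives $\pi_v(\nu_f)\in\pi_v(W\nu(b))$. Every element of this set is an average of points of $W\nu(b)$. ∎

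### 3.3. Proof of part (1)

Put $f=x\delta$ and $v=wv^+$, where $v^+$ is dominant, $\delta$-fixed and of type $J$. By (3.2), $v\in C(f)$.

For $v'\in C(f)$ and small $\theta>0$, the vector $v+\theta v'$ lies in $C(f)$, and $v$ lies in the closure of its Weyl facet. Its type is therefore contained in $J$, and equals $J$ by minimality and (3.2). So every root vanishing on $v$ vanishes on $v'$. Thus $W_v$ fixes $C(f)$ pointwise.

Let $\mathcal F$ be the set of $g\in W_af$ with $\ell(g)\le\ell(f)$ and $B_g\subset B_f$ for which some $y\in W_a$ satisfies
$$y^{-1}gy\in W_{a,v}f,\qquad C(g)=\bar yC(f).$$
This set is finite and contains $f$. Suppose $g\in\mathcal F$ and $sg<g$. We apply Lemma 1 and (B), and replace $y$ by $sy$. In case (a) this shows $sgs\in\mathcal F$. In case (b) it shows $sg\in\mathcal F$, because
$$(sy)^{-1}(sg)(sy)=(y^{-1}gy)(y^{-1}sy)$$
and the root of $y^{-1}sy$ vanishes on $C(f)$, hence on $v$.

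Lemma 2 gives $g\in\mathcal F$ with $\nu_g\in C(g)$. Then $f'=y^{-1}gy$ lies in $W_{a,v}f$, and $\nu_{f'}\in C(f)$ is fixed by $W_v$. So $w^{-1}f'w$ represents a basic class of $M_J$ with Kottwitz point $\kappa_{M_J}(w^{-1}x\delta(w))$. Therefore
$$[b_0]=[f']=[g]\in B_g\subset B_f.$$
By (3.3), $\nu_{f'}=\pi_v(\nu_f)$, so
$$\pi_v(\nu_f)\in C(f)\cap W\nu(b_0).\tag{3.4}$$
All classes in $B_f$ have the same Kottwitz point. Lemma 3 now gives $[b_0]\preceq[b]$ for every $[b]\in B_f$. ∎

The vector $x(0)-\pi_v(\nu_f)$ is orthogonal to $C(f)$, since $\bar f$ and $W_v$ fix $C(f)$ pointwise. So the vector in (3.4) is the point of $C(f)$ nearest to $x(0)$. This is the closed formula announced in §1.

## 4. The dimension

Put $b=b_0$ and $\nu=\nu(b)$. For $f$ in the coset $\mathcal W=W_ax\delta$, define
$$\varepsilon(f)=2\dim X_f(b)-\ell(f)+\langle2\rho,\nu\rangle+\operatorname{def}(b).$$
By (D), it suffices to prove that $\varepsilon(x\delta)\ge\ell(\eta(x))$ for shrunken $x$.

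We use a Hecke algebra to keep track of reductions. Let $\widehat W$ be the group of maps $t^\lambda p$, where $p\in W\langle\delta\rangle$ and $\lambda\in V$ is integral on all roots. It permutes the alcoves, and $\ell$, $\nu_f$ and (3.3) extend to it. Its Hecke algebra has a $\mathbb Z[Q]$-basis $(T_f)$, with $T_fT_g=T_{fg}$ when lengths add and $T_s^2=1+QT_s$ for wall reflections. The structure constants lie in $\mathbb N[Q]$. Setting $Q=0$ shows that $T_{fg}$ always occurs in $T_fT_g$.

For a finite sum $h=\sum_{f\in\mathcal W}a_fT_f$ with $a_f\in\mathbb N[Q]$, put
$$\varepsilon(h)=\max_{a_f\ne0}\bigl(\deg a_f+\varepsilon(f)\bigr).$$
Discarding terms cannot increase $\varepsilon(h)$.

### 4.1. Three properties of $\varepsilon$

**Lemma 4.** *Let $f\in\mathcal W$ and let $h$ be as above.*

- **(E1)** *$\varepsilon(T_uh)=\varepsilon(hT_u)$ for all $u\in W_a$.*
- **(E2)** *Let $K$ be a set of wall reflections generating a finite group $W_K$. If $fKf^{-1}=K$ and $sf>f$ for all $s\in K$, then $\varepsilon(uf)=\varepsilon(f)+\ell(u)$ for all $u\in W_K$.*
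- **(E3)** *If $\nu_f\in W\nu$, then $\varepsilon(f)\ge\dim V^\delta-\dim V^{\bar f}$.*

*Proof of (E1).* By (B), $\varepsilon(sfs)=\varepsilon(f)$ when the lengths agree. When $\ell(sfs)=\ell(f)-2$, it follows that $\varepsilon(sf)=\varepsilon(fs)$, and (B) reads
$$\varepsilon(f)=\max\{\varepsilon(sfs),1+\varepsilon(sf)\}=\max\{\varepsilon(sfs),1+\varepsilon(fs)\}.\tag{4.1}$$
It suffices to show $\varepsilon(T_sT_f)=\varepsilon(T_fT_s)$. If $\ell(sf)=\ell(fs)$, then $\varepsilon(sf)=\varepsilon(fs)$, and the term $QT_f$ occurs in both products or in neither. Otherwise apply (4.1) to the longer of $sf$ and $fs$.

*Proof of (E2).* This is the usual fibration argument; compare [H1, Theorem 4.8]. Let $P=IW_KI$, with pro-unipotent radical $P_+$. Let $P_0$ be generated by $T(\mathcal O_L)$ and the groups $U_\alpha(t^k\mathcal O_L)$ for which $\{\alpha=k\}$ is a reflection hyperplane of $W_K$. Then $P=P_0P_+$, and $\dot f$ normalizes $P_0$ and $I\cap P_0$. So $\dot f$ induces a Frobenius $\phi$ on $P/P_+$ preserving the Borel subgroup $I/P_+$.

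Project $X_{uf}(b)$ to $Y=\{gP:g^{-1}b\sigma g\in P\dot fP\}$. For $gP\in Y$, we have $g^{-1}b\sigma g\in P_+m\dot fP_+$ for some $m\in P_0$. By Lang's theorem we can choose $g$ so that $m=1$. For $a\in P_0$, the point $gaI$ then lies in $X_{uf}(b)$ exactly when $a^{-1}\phi(a)$ lies in the Bruhat cell of $u$ in $P/P_+$. Every fibre is thus a classical Deligne–Lusztig variety of dimension $\ell(u)$. Hence
$$\dim X_{uf}(b)=\dim Y+\ell(u)=\dim X_f(b)+\ell(u).$$
Since $\ell(uf)=\ell(u)+\ell(f)$, this proves (E2).

*Proof of (E3).* Apply Lemma 2 to the $W_a$-conjugates $g$ of $f$ with $\ell(g)\le\ell(f)$ and $\varepsilon(g)\le\varepsilon(f)$. Its hypothesis holds by (B). We may therefore assume that $f$ has a point $e$ as in that lemma.

Let $K$ consist of the wall reflections fixing $e$. The reflection hyperplanes of $W_K$ are exactly the hyperplanes containing $e+\mathbb R\nu_f$, so $f$ permutes them. Write $f=uf_1$, where $u\in W_K$ and $f_1$ stabilizes the $W_K$-chamber containing $\mathfrak a$. Then (E2) applies to $f_1$. Also $f_1=f$ on $e+\mathbb R\nu_f$. So $\nu_{f_1}=\nu_f$ and $[f_1]=[b]$, and in particular $X_{f_1}(b)\ne\emptyset$.

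A hyperplane $\{\alpha=k\}$ with $\alpha(\nu_f)=0$ that separates $\mathfrak a$ from $f_1\mathfrak a$ would contain $e$, because $\alpha(e)=\alpha(f_1e)$. So there is none. By (3.1),
$$\ell(f_1)=\sum_{\alpha(\nu_f)>0}\bigl(k_\alpha(f_1\mathfrak a)-k_\alpha(\mathfrak a)\bigr)=\sum_{\alpha(\nu_f)>0}\alpha(f_1(0))=\langle2\rho,\nu\rangle.$$
The last two equalities hold because $\bar f_1$ permutes the roots in the sum and $\nu_f$ is the $\bar f_1$-average of $f_1(0)$. Thus $\varepsilon(f_1)\ge\operatorname{def}(b)$. By (E2) and (C),
$$\varepsilon(f)\ge\dim V^\delta-\dim V^{\bar f_1}+\ell(u).$$
Multiplication by a reflection changes the dimension of a fixed space by at most one, so (E3) follows. ∎

### 4.2. Proof of part (2)

Let $x=wt^\mu w'$ be shrunken, with $t^\mu w'\mathfrak a$ dominant. Put $f_0=x\delta$ and $\eta'=\delta(\eta(x))$, so that $w^{-1}\bar f_0w=\eta'\delta$.

For $\alpha\in w\Phi^+$ we have $k_\alpha(x\mathfrak a)\ge1\ge k_\alpha(\mathfrak a)$, and hence $k_\alpha(x\mathfrak a)>k_\alpha(\mathfrak a)$. So $w^{-1}C(f_0)$ consists of the dominant vectors fixed by both $\delta$ and $\eta'$. By (3.2), part (1) applies with this $w$ and with $J$ the smallest $\delta$-stable set such that $\eta'\in W_J$.

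**Step 1: reduction to a word in $J$ times a dominant translation.** Choose $z\in V$ with $\alpha(z)=k_\alpha(\mathfrak a)$ for all $\alpha\in wS$. Put $y=t^zw\in\widehat W$ and
$$g=y^{-1}f_0y=t^\lambda\eta'\delta.$$
Write $y=y_a\tau$ with $y_a\in W_a$ and $\ell(\tau)=0$. Define $\varepsilon'(f)=\varepsilon(\tau f\tau^{-1})$ on the coset $W_ag$. Conjugation by $\tau$ preserves lengths, the set of wall reflections, the orbit $W\nu_f$ and $\dim V^{\bar f}$. So $\varepsilon'$ also satisfies (E1)–(E3).

The alcove $y^{-1}\mathfrak a$ is antidominant and $y^{-1}f_0\mathfrak a$ is dominant. With $w_0$ the longest element of $W$, the alcoves
$$y^{-1}\mathfrak a,\quad w_0\mathfrak a,\quad \mathfrak a,\quad y^{-1}f_0\mathfrak a$$
therefore lie in this order on a minimal gallery. Thus $T_{f_0}=T_yT_{y^{-1}f_0}$ and $T_y=T_{yw_0}T_{w_0}$. By (E1),
$$\varepsilon(f_0)=\varepsilon'(T_{y^{-1}f_0}T_{yw_0}T_{w_0})\ge\varepsilon'(T_{gw_0}T_{w_0}).$$

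The map $g$ sends an antidominant alcove to a dominant one, and $\bar g$ permutes $\Phi^+\setminus\Phi_J$. Hence $\alpha(\lambda)>0$ for all $\alpha\in\Phi^+\setminus\Phi_J$. Consequently every $u\in W$ for which $\gamma=u^{-1}\lambda$ is dominant lies in $W_J$. Take the longest such $u$, and write
$$g=u\,t^\gamma\delta\,u',\qquad u'\in W_J,\qquad \eta'=u\,\delta(u').$$

We have $\ell(ut^\gamma)=\ell(u)+\ell(t^\gamma)$. For each $s\in S$, either $s\gamma\ne\gamma$ and $t^\gamma s<t^\gamma$, or $s$ commutes with $t^\gamma$ and $us<u$. So $g_1=ut^\gamma\delta$ is the longest element of $gW$, and $g_1w_0$ is the shortest. Using $T_{w_0u'w_0}T_{w_0}=T_{w_0}T_{u'}$, we get
$$T_{gw_0}T_{w_0}=T_{g_1w_0}T_{w_0u'w_0}T_{w_0}=T_{g_1}T_{u'}=T_uT_{t^\gamma\delta}T_{u'}.$$
By (E1) again,
$$\varepsilon(f_0)\ge\varepsilon'(T_{u'}T_uT_{t^\gamma\delta}).$$

Reduced words for $u'$ and $u$ together have at least $\ell(\eta(x))$ letters, and they meet every $\delta$-orbit in $J$. The case $c=1$ of the following claim therefore finishes the proof.

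**Step 2: every letter contributes one.**

*Claim. Let $c$ be a product of elements of $J$ from distinct $\delta$-orbits, and let $K$ be the union of the other $\delta$-orbits in $J$. Put $f=t^\gamma c\delta$, and suppose that $f\mathfrak a$ is dominant. If $s_1,\dots,s_n\in K$ meet every $\delta$-orbit in $K$, then*
$$\varepsilon'(T_{s_1}\cdots T_{s_n}T_f)\ge n+\ell(c).$$

We use induction on $n$. Let $s\in K$ have simple root $\alpha$. The root $\beta=c\delta\alpha$ contains $\delta\alpha$ with coefficient one, so it is positive. The wall between $f\mathfrak a$ and $fs\mathfrak a$ is $\{\beta=\beta(\gamma)\}$, and $\beta>\beta(\gamma)$ on $f\mathfrak a$. So $s$ is of one of two kinds.

- **First kind: $\beta(\gamma)>0$.** Then $fs<f$, and $fs\mathfrak a$ is still dominant.
- **Second kind: $\beta(\gamma)=0$.** Then this wall bounds the dominant chamber, so $\beta$ is simple and equals $\delta\alpha$. Hence $fsf^{-1}=\delta(s)$ and $T_fT_s=T_{\delta(s)}T_f$.

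*Suppose some element of $K$ is of the first kind.* While $s_1$ is of the second kind, (E1) lets us replace the word by $s_2,\dots,s_n,\delta(s_1)$. If this went on forever, every element of $K$ would come to the front. So we may assume that $s_1$ is of the first kind. By (E1),
$$\varepsilon'(T_{s_1}\cdots T_{s_n}T_f)=\varepsilon'\bigl(T_{s_2}\cdots T_{s_n}(QT_f+T_{fs_1})\bigr).$$
If the orbit of $s_1$ meets $\{s_2,\dots,s_n\}$, keep the term $QT_f$. Induction gives the bound $1+(n-1)+\ell(c)$. Otherwise keep $T_{fs_1}$, which replaces $c$ by $c\,\delta(s_1)$. Induction gives the bound $(n-1)+(\ell(c)+1)$.

*Suppose every element of $K$ is of the second kind.* This includes the case $n=0$. We first compute $V^{c\delta}$. If $c\delta v=v$, then $v-\delta v$ is a combination of the simple coroots occurring in $c$, and its $\delta$-average is zero. These coroots lie in distinct orbits, so $v=\delta v=cv$. By linear independence, each simple root occurring in $c$ then vanishes on $v$. Thus $V^{c\delta}$ is the subspace of $V^\delta$ on which $J\setminus K$ vanishes. Its codimension in $V^\delta$ is $\ell(c)$.

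In particular, $J\setminus K$ vanishes on $\nu_f$. The roots in $K$ vanish on $\gamma$ and are permuted by $\bar f$, so they also vanish on $\nu_f$. Hence $W_J$ fixes $\nu_f$. Since $f\in W_JgW_J$, equation (3.3) shows that $\nu_f$ is the $W_J$-average of $\nu_g=w^{-1}\nu_{f_0}$. By (3.4) this lies in $W\nu$. So (E3) gives $\varepsilon'(f)\ge\ell(c)$.

Finally, $T_{s_1}\cdots T_{s_n}$ contains a term $Q^{n-\ell(a)}T_a$ with $a\in W_K$: keep the $Q$-term whenever a multiplication produces one. By (E2),
$$\varepsilon'(T_{s_1}\cdots T_{s_n}T_f)\ge n-\ell(a)+\varepsilon'(af)=n+\varepsilon'(f)\ge n+\ell(c).$$
This proves the claim and the theorem. ∎
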